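# Cartan decompositions and geometric reductivity for flat group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alper, Halpern-Leistner and Heinloth proved that, for a smooth affine group scheme $G$ over a noetherian scheme, three conditions are equivalent: geometric reductivity, S-completeness of $\mathbf BG$, and the existence of Cartan decompositions. We remove the smoothness hypothesis. Cartan decompositions then require a finite base change, as an example shows. A single finite cover of the base suffices for all valuation rings, of any rank. The key step is a structure theorem: after a finite cover of the base, $G$ receives a finite surjection from a smooth geometrically reductive group. We also obtain a fibrewise criterion for geometric reductivity.

## 1. Introduction

A *reductive* group scheme is smooth and affine with connected reductive geometric fibres.

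A flat affine group scheme $G$ of finite presentation over a ring is *geometrically reductive* [Alp] if, for every surjection $D\to D'$ of commutative $G$-algebras, every element of $D'^G$ has a positive power that lifts to $D^G$. This property is also called power reductivity [vdK]. Over a general base one imposes it on affine opens.

For a discrete valuation ring (DVR) $R$ with uniformizer $\pi$, put
$$\overline{\mathrm{ST}}_R=[\operatorname{Spec}(R[s,t]/(st-\pi))/\mathbb G_m],$$
where $s,t$ have weights $1,-1$. A morphism of stacks is *S-complete* if it has the unique lifting property with respect to all inclusions $\overline{\mathrm{ST}}_R\smallsetminus0\subset\overline{\mathrm{ST}}_R$.

### Previous results

Building on Iwahori–Matsumoto [IM], Alper, Halpern-Leistner and Heinloth proved the following [AHH1, Theorem 1.3]. For a **smooth** affine group $G$ over a noetherian scheme $S$, these conditions are equivalent:

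- $G^0$ is reductive and $G/G^0$ is finite;
- $\mathbf BG\to S$ is S-complete;
- for every complete DVR $R$ over $S$, every $g\in G(\operatorname{Frac}R)$ equals $h_1\lambda(\pi)h_2$ for some $h_i\in G(R)$ and some cocharacter $\lambda$ of $G_R$.

Over a field, the non-smooth case is understood: $G$ is geometrically reductive if and only if $(G_{\bar k})^0_{\rm red}$ is reductive [Wat], if and only if $\mathbf BG$ is S-complete [AHH2, §3.5].

Wedhorn [Wed] extended the torsor-lifting step of [AHH1] to henselian pairs, for smooth groups. Bouthier, Česnavičius and Scavia [BČS, §6.2] proved the Cartan decomposition of $G(k(\!(t)\!))$ for $k$-groups locally of finite type whose largest smooth connected affine subgroup is quasi-reductive. Their groups need not be affine, but they are defined over a field.

For non-smooth families, Prasad–Yu [PY, §§3–4] and Vasiu [Vas] treat groups over a DVR with smooth connected generic fibre. If the reduced geometric special fibre has reductive identity component, they show that the normalization becomes reductive after an extension of the DVR. Over higher-dimensional bases, [PY, §6] gives conditions that force smoothness.

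### New results

**Theorem A.** *Let $G$ be a flat affine group scheme of finite type over a noetherian scheme $S$. The following are equivalent.*

1. *$G$ is geometrically reductive.*
2. *$\mathbf BG\to S$ is S-complete.*
3. *For every complete DVR $R$ over $S$ and every $g\in G(\operatorname{Frac}R)$, there is an extension of DVRs $R\subset R'$ such that $g=h_1\lambda(\pi')h_2$. Here $h_i\in G(R')$, $\lambda$ is a cocharacter of $G_{R'}$, and $\pi'$ is a uniformizer of $R'$.*
4. *There is a finite surjection $S'\to S$ such that, for every valuation ring $V$ over $S'$ with fraction field $K$, there is a split subtorus $T\subset G_V$ with*
$$G(K)=G(V)\,T(K)\,G(V).$$
5. *There are a finite surjection $S'\to S$, a smooth affine $S'$-group $H$ with $H^0$ reductive and $H/H^0$ finite, and a finite surjective homomorphism $H\to G_{S'}$.*
6. *$\mathcal O_G$ is a locally projective $\mathcal O_S$-module, and $(G_{\bar s})^0_{\rm red}$ is reductive for every geometric point $\bar s$ of $S$.*

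There is no smoothness assumption on any fibre, and no restriction on the dimension, singularities or residue characteristics of $S$. Section 7 shows that the base change in (3) and (4) cannot be omitted.

Applying (1)$\Leftrightarrow$(6) and Lemma 3.1 below gives the following.

**Corollary.** *Such a group $G$ is geometrically reductive if and only if $G_R$ is so for every DVR $R$ over $S$. If $G$ has connected fibres, it is geometrically reductive if and only if its fibres are.*

To my knowledge, Theorem A and its corollary are new for non-smooth groups over a general base. The implication (2)$\Rightarrow$(1) does not follow from the existence theorem for moduli spaces in [AHH2]. Outside characteristic zero that theorem assumes local reductivity, and the local structure theorem that would supply this is conjectural [AH].

For smooth groups no base change is needed over any henselian valuation ring. We deduce this complement from results of Guo [Guo].

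**Theorem B.** *Let $V$ be a henselian valuation ring with fraction field $K$ and residue field $k$. Let $G$ be a smooth affine $V$-group with $G^0$ reductive and $G/G^0$ finite. Then a maximal split torus of $G_k$ lifts to a split subtorus $T\subset G$, and $G(K)=G(V)T(K)G(V)$.*

By (F2) below, Theorems A and B together contain [AHH1, Theorem 1.3].

### Standard facts

Besides the basic theory of reductive groups, we use the following.

- **(F1)** Geometric reductivity is stable under base change and descends along faithfully flat ring maps [Alp, §9], [vdK].
- **(F2)** A smooth affine group $G$ is geometrically reductive if and only if $G^0$ is reductive and $G/G^0$ is finite [Alp, Theorem 9.7.6]. Over a $\mathbb Q$-algebra, taking invariants under a geometrically reductive group is exact [Alp, §9.1].
- **(F3)** If $G\subset\mathrm{GL}_n$ is a geometrically reductive closed subgroup, then $\mathrm{GL}_n/G$ is affine [Alp, Theorem 9.4.1].
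- **(F4)** Affine morphisms and $\mathbf B\mathrm{GL}_n\to\operatorname{Spec}\mathbb Z$ are S-complete. S-completeness is stable under composition and base change [AHH1, §3.1].

We prove (1)$\Rightarrow$(2)$\Rightarrow$(6)$\Rightarrow$(5)$\Rightarrow$(1) and (6)$\Rightarrow$(4)$\Rightarrow$(3)$\Rightarrow$(6).

## 2. Smooth groups over valuation rings

The next lemma is a form of Gaussian elimination with pivoting.

**Lemma 2.1.** *Let $H$ be reductive over a valuation ring $V$ with fraction field $K$. Let $P=MU$ and $P^-=MU^-$ be opposite parabolic subgroups, with open cell $\Omega=U^-MU$. Suppose that a subgroup $N\subset H(V)$ contains $M(V)$ with finite index, and that $H(V)=N\Omega(V)=\Omega(V)N$. Then $H(K)=H(V)M(K)H(V)$.*

*Proof.* Define $\Delta\in\mathcal O(H)$ by
$$\Delta(x)=\det\big(\mathfrak u\xrightarrow{\operatorname{Ad}x}\mathfrak h\to\mathfrak h/\mathfrak p^-\cong\mathfrak u\big).$$
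It restricts to characters of $P$ and $P^-$ that are trivial on $U$ and $U^-$, and $\Delta(p^-xp)=\Delta(p^-)\Delta(x)\Delta(p)$.

By the Bruhat decomposition, every geometric point of $H$ has the form $p^-wp$, with $w$ normalizing a maximal torus of $M$. We have $\Delta(w)\neq0$ exactly when $w$ preserves the set of roots of $U$, that is, when $w\in M$. So $\Omega$ is the nonvanishing locus of $\Delta$.

The scheme $H/P$ is proper, and $H(V)\to(H/P)(V)$ is surjective because $V$ is local [SGA3, XXVI, 5.2]. The same holds for $P^-$. Therefore
$$H(K)=N\,U^-(V)\,P(K)=P^-(K)\,U(V)\,N.$$

Write $|\cdot|$ for the valuation. The function $|\Delta|$ takes finitely many values on a double coset $NgN$, so we may assume that $g$ maximizes it. Write $g=nup$ according to the first decomposition. Then
$$|\Delta(nu)|\,|\Delta(p)|=|\Delta(g)|\ge|\Delta(n^{-1}g)|=|\Delta(p)|\ne0.$$
Thus $\Delta(nu)\in V$ is a unit, so $nu\in\Omega(V)$ and $g\in U^-(V)P(K)$. Symmetrically, $g\in P^-(K)U(V)$. Factorization in $\Omega(K)$ is unique, so $g\in U^-(V)M(K)U(V)$. ∎

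**Corollary 2.2.** *If $H$ is split reductive over any valuation ring $V$, with split maximal torus $T$, then $H(K)=H(V)T(K)H(V)$.*

*Proof.* Take for $P$ a Borel subgroup containing $T$, and put $N=N_H(T)(V)$. This group surjects onto the Weyl group. Over the residue field, the Bruhat cells satisfy $PwP\subset w\Omega$ and $P^-wP^-\subset\Omega w$. Since $\Omega$ is open and $V$ is local, $H(V)=N\Omega(V)=\Omega(V)N$. ∎

We claim no novelty for this corollary; compare [HIL].

*Proof of Theorem B.* We use two results of Guo [Guo, Theorem 1.3 and Proposition 1.6]:

- a generically trivial torsor under a reductive group over a valuation ring is trivial;
- an anisotropic reductive group $Q$ over a henselian valuation ring satisfies $Q(K)=Q(V)$.

Put $H=G^0$. The image of $g\in G(K)$ in $G/H$ extends to a $V$-point. Its preimage in $G$ is a generically trivial $H$-torsor, hence is trivial. So $G(K)=G(V)H(K)$.

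A maximal split torus of $H_k$ lifts to a split subtorus $T$ by Hensel's lemma and [SGA3, XI, 4.1–4.2]. A generic cocharacter of $T$ defines opposite parabolics with Levi subgroup $M=Z_H(T)$, whose special fibres are minimal parabolics.

Put $N=N_H(T)(V)$. The normalizer is smooth, so $N/M(V)$ is the relative Weyl group of $H_k$. As in Corollary 2.2, the relative Bruhat decomposition of $H(k)$ verifies the hypothesis of Lemma 2.1.

Finally, $M/T$ has anisotropic special fibre, so $(M/T)(K)=(M/T)(V)$. Since $H^1(V,T)=0$, we get $M(K)=T(K)M(V)$. ∎

## 3. Conditions (2) and (3) each imply (6)

Let $G\to S$ be as in Theorem A, and let $R$ be a DVR over $S$ with fraction field $K$. Call a connected component $C$ of $G_K$ *lost* if its closure in $G_R$ misses the special fibre. Such a $C$ is open and closed in $G_R$. After any extension of DVRs, the components lying over $C$ are again lost.

**Lemma 3.1** (compare [Cot, Lemma 2.2]). *$\mathcal O_G$ is locally projective if and only if there are no lost components over any DVR.*

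*Proof.* The idempotent of a lost component is divisible by every power of $\pi$. This is impossible in a projective $R$-module.

For the converse, by [RG, I, 3.3.5] it suffices to check purity. That is, over the henselization of a local ring of $S$, every associated point $x$ of a fibre $G_y$ must specialize into the closed fibre. A group over a field has no embedded points, so $x$ is the generic point of a connected component of $G_y$. If $y$ is not closed, choose a DVR with fraction field $\kappa(y)$ centred at the closed point. The component is not lost over this DVR, which gives the required specialization. ∎

### Proof of (3)⇒(6)

Suppose that $C$ is a lost component. Extending $R$, we may assume that $R$ is complete and that there is a point $g\in C(K)$. Write $g=h_1\lambda(\pi')h_2$ over $R'$. Since $\mathbb G_m$ is connected, the generic point of $h_1h_2\in G(R')$ lies over $C$. This is a contradiction.

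Next let $k$ be an algebraically closed field over $S$, and put $L=(G_k)_{\rm red}$. Suppose that the unipotent radical $U$ of $L^0$ is nontrivial. Then $U$ contains $\mathbb G_a$, so for $R=k[[\pi]]$ there is an element $u\in U(K)\smallsetminus U(R)$.

Write $u=h_1\lambda(\pi')h_2$ over $R'$. By reducedness, $h_1,h_2$ and $\lambda$ factor through $L$. Choose $\rho:L\to\mathrm{GL}_n$ with kernel $U$. Then $\rho\lambda(\pi')\in\mathrm{GL}_n(R')$, so its eigenvalues are units and all weights of $\rho\lambda$ vanish. Hence $\lambda$ factors through $U$ and is trivial. So $u\in G(R')$, a contradiction. ∎

### Proof of (2)⇒(6)

For the fibres we follow [AHH1]. Suppose that $\mathbb G_a\subset U\subset L$ as above. Both $L/U$ and $U/\mathbb G_a$ are affine, so $L/\mathbb G_a$ is affine. This is the reduction of $G_k/\mathbb G_a$, which is therefore affine too.

By (F4), $\mathbf B\mathbb G_a$ is S-complete over $k$. This is false, because
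$$H^1(\overline{\mathrm{ST}}_R,\mathcal O)=0,\qquad H^1(\overline{\mathrm{ST}}_R\smallsetminus0,\mathcal O)=K/R.$$

Now suppose that $C$ is lost over $R$. Extend $R$ so that every component of $G_K$ has a $K$-point, and so is geometrically irreducible. Let $G'\subset G_R$ be the complement of all lost components. It is open and closed, and it contains the special fibre. By flatness, it is the union of the closures $Z_i$ of the remaining components.

Each $Z_i\times_RZ_j$ is flat with irreducible generic fibre, hence irreducible, and it has nonempty special fibre. So $(a,b)\mapsto a^{-1}b$ maps it into $G'$. Thus $G'$ is a subgroup.

Choose $g\in C(K)$, and use it to glue two trivial torsors to a torsor on $\overline{\mathrm{ST}}_R\smallsetminus0$. By (2) this torsor extends. We obtain a $G$-torsor $P$ on $X=\operatorname{Spec}R[s,t]/(st-\pi)$, with sections $\sigma_s$ on $X_s$ and $\sigma_t$ on $X_t$ satisfying $\sigma_t=\sigma_sg$ on $X_{st}$.

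Let $z$ be a generic point of the fibre $P_0$. By flatness, $\mathcal O_{P,z}$ has dimension two, and $(s,t)$ is primary to its maximal ideal. Let $Y$ be a two-dimensional integral component of $\operatorname{Spec}\mathcal O_{P,z}$. The torsor $P$ has a tautological section $\tau$ over $Y$. Write
$$\sigma_s=\tau a,\qquad\sigma_t=\tau b,\qquad a\in G(Y_s),\quad b\in G(Y_t).$$

By Krull's principal ideal theorem, $Y_s$ contains a point where $t=0$, and hence $\pi=0$. Since $Y_s$ is connected, $a$ factors through $G'$. The same holds for $b$. On the nonempty scheme $Y_{st}$ we get $g=a^{-1}b\in G'$, a contradiction. ∎

## 4. Groups over absolutely integrally closed local domains

In this section $(A,\mathfrak m,k)$ is an integrally closed local domain whose fraction field $F$ is algebraically closed. Every monic polynomial over $A$ splits, so $A$ is henselian and $k$ is algebraically closed.

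Let $G$ be a flat affine $A$-group of finite presentation. Its fibres all have the same dimension [SGA3, VI$_B$, 4.3].

**Lemma 4.1.** *Let $Z$ be an integral affine scheme, dominant and of finite type over $A$. If $Z_k\ne\emptyset$ and $\dim Z_k\le\dim Z_F$, then $Z(A)\neq\emptyset$.*

*Proof.* Put $d=\dim Z_F$ and choose a closed point $z\in Z_k$. By Noether normalization on $Z_k$, there are $f_1,\dots,f_d\in\mathcal O(Z)$, vanishing at $z$, such that $Z\to\mathbb A^d_A$ is quasi-finite at $z$.

Let $E$ be the integral closure of $A[f_1,\dots,f_d]$ in $\mathcal O(Z)$. By Zariski's main theorem [Stacks, 00Q9], $E_e=\mathcal O(Z)_e$ for some $e\in E$ not vanishing at $z$. Comparing transcendence degrees shows that the $f_i$ are algebraically independent over $F$. So $A[f_1,\dots,f_d]$ is integrally closed.

By going down, there is a prime $\mathfrak p\subset E$ lying over $(f_1,\dots,f_d)$ and contained in the prime of $z$. The domain $E/\mathfrak p$ is an integral extension of $A$, so it equals $A$. The prime of $z$ maps to $\mathfrak m$, so $e$ maps to a unit. This gives a homomorphism $\mathcal O(Z)\to A$. ∎

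In particular, **every $G$-torsor over $A$ is trivial**. Indeed, the lemma applies to an irreducible component meeting the special fibre, which is dominant by flatness.

The usual lifting theorem for tori requires $G$ to be smooth. We use instead that $\mathbf BG$ is smooth whenever $G$ is flat and of finite presentation [Stacks, 0DLS].

**Lemma 4.2.** *There is a split closed subtorus $T\subset G$ that is maximal in both $G_k$ and $G_F$.*

*Proof.* We first note that, over a local ring, a homomorphism from a split torus $T$ to an affine group is a closed immersion if it is one on the special fibre. Indeed, the image of the coordinate ring in $\mathcal O(T)$ is stable under translation, so it has the form $\bigoplus_\chi I_\chi e^\chi$ for ideals $I_\chi$. Each $I_\chi$ surjects onto the residue field, so it is the unit ideal.

Choose a local subring $(B,\mathfrak n,\kappa)$ dominated by $A$ and essentially of finite type over $\mathbb Z$. Take it large enough that $G$ descends to a flat affine $B$-group of finite type, again written $G$, and that a maximal torus of $G_k$ descends to $T_\kappa\subset G_\kappa$, where $T=\mathbb G_m^r$. Put $B_n=B/\mathfrak n^{n+1}$.

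We extend $f_0:\mathbf BT_\kappa\to\mathbf BG$ successively to $B$-morphisms $f_n:\mathbf BT_{B_n}\to\mathbf BG$. Each $f_n$ is representable by the first paragraph. By [Ols, Theorem 1.5], the obstruction to extending $f_n$ lies in
$$\operatorname{Ext}^1_{\mathbf BT_\kappa}\big(Lf_0^*L_{\mathbf BG/B},\ \mathcal O\otimes_\kappa\mathfrak n^{n+1}/\mathfrak n^{n+2}\big).$$
Since $\mathbf BG$ is smooth, its cotangent complex is perfect of amplitude $[0,1]$. Also, $\mathbf BT_\kappa$ has no higher quasi-coherent cohomology. So this group vanishes.

The $f_n$ amount to compatible $G$-torsors $P_n$ over $B_n$, with homomorphisms $T_{B_n}\to\operatorname{Aut}(P_n)$. Formal objects of an algebraic stack are effective [Stacks, 07X8], so the $P_n$ come from a torsor $P$ over $\widehat B$. Since $\operatorname{Aut}(P)$ is affine, the homomorphisms algebraize to $T_{\widehat B}\to\operatorname{Aut}(P)$ [SGA3, IX, 7.1].

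The functor of isomorphism classes of such pairs commutes with filtered colimits. By Artin approximation [Art, Theorem 1.12], there is such a pair over $B^h$ with the same special fibre. Pull it back along $B^h\to A$. The torsor becomes trivial, and we obtain a closed subtorus $T\subset G$ of rank $r$. It is maximal in $G_k$.

Finally, let $Z=Z_G(T)$, a closed subgroup of $G$. We need $T_F$ to be maximal only under the following assumption, which we add to the hypotheses of the lemma and keep for the rest of this section:

> **Standing assumption.** The groups $(G_k)^0_{\rm red}$ and $L:=(G_F)^0_{\rm red}$ are reductive.

Then $\dim Z_k=r$. Upper semicontinuity of fibre dimension along the identity section gives $\dim Z_F\le r$. So $T_F$ is maximal. ∎

**Proposition 4.3.** *Under the standing assumption, there are a split reductive $A$-group $H$ with maximal torus $T$, and a finite homomorphism $\varphi:H\to G$ that is the identity on $T$ and identifies $H_F$ with $L$.*

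*Proof.* **Step 1: each root group of $(L,T_F)$ has a parametrization that extends to a finite homomorphism $x_a:\mathbb G_{a,A}\to G$.**

Grade $\mathcal O(G)$ by characters of $T$, giving $f$ weight $\chi$ if $f(tgt^{-1})=\chi(t)f(g)$. For a root $a$ of $L$, let $Y_a=\operatorname{Spec}E\subset G$ be cut out by

- all functions of weight outside the ray $\mathbb Q_{\ge0}a$, and
- all $f-f(1)$ with $f$ of weight zero.

Then $E$ is a finitely generated $\mathbb N$-graded $A$-algebra with $E_0=A$. In particular, each $E_n$ is a finite $A$-module. Any parametrization $x_a:\mathbb G_{a,F}\to L$ of the root group factors through $Y_a$, by $T$-equivariance.

Let $g\in Y_a(k)$. The defining equations show that $g$ commutes with the torus $(\ker a)^0_{\rm red}\subset T_k$. They also show that $\lambda(t)g\lambda(t)^{-1}\to1$ as $t\to0$, whenever $\langle a,\lambda\rangle>0$. In particular $g$ lies in the reductive group $(G_k)^0_{\rm red}$. The centralizer of $(\ker a)^0_{\rm red}$ in this group is reductive, and its roots are those lying in $\mathbb Qa$. Consequently:

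$(*)$ *$Y_a(k)$ lies in the root group of $(G_k)^0_{\rm red}$ whose root is in $\mathbb Q_{>0}a$, and is trivial if there is no such root.*

Thus $\dim E\otimes k\le1$. By graded Noether normalization, there is a homogeneous $f\in E$ of positive degree such that $(E/fE)\otimes k$ vanishes in large degrees. By Nakayama's lemma in each degree, so does $E/fE$. Hence $E$ is finite over $A[f]$.

The map $x_a^*:E\otimes F\to F[u]$ is surjective and respects weights. So $x_a^*f=\gamma u^m$ with $m>0$, and $\gamma\neq0$ by finiteness. As $F$ is algebraically closed, we can rescale $u$ so that $\gamma=1$. Then $x_a^*E$ is integral over $A[u^m]$. Since $A[u]$ is integrally closed,
$$A[u^m]\subset x_a^*E\subset A[u].$$
So $x_a$ extends to a finite morphism over $A$. It is a homomorphism because it is one over $F$.

**Step 2: opposite root groups are paired by a unit.**

The usual computation in $\mathrm{SL}_2$ gives a constant $c=c_a\in F^\times$ such that
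$$x_a(u)\,x_{-a}(v)=x_{-a}\Big(\frac v{1+cuv}\Big)\;a^\vee(1+cuv)\;x_a\Big(\frac u{1+cuv}\Big).\tag{$**$}$$
We claim that $c\in A^\times$.

Let $V$ be a valuation ring of $F$ containing $A$. If $c\notin V$, then $(1+c)^{-1}$ lies in the maximal ideal of $V$. Putting $u=v=1$ in $(**)$ gives
$$a^\vee(1+c)\in G(V)\cap T(F)=T(V).$$
Applying $a$ gives $(1+c)^2\in V$, a contradiction. Since $A$ is the intersection of these rings $V$, we have $c\in A$.

So $(**)$ holds over $A[u,v,(1+cuv)^{-1}]$. If $c\in\mathfrak m$, it says that $x_a$ and $x_{-a}$ commute on the special fibre. But these morphisms are finite, so by $(*)$ their images on $k$-points are two opposite root groups of a reductive group. Such groups do not commute. This proves the claim.

**Step 3: construction of $\varphi$.**

Let $H$ be the split reductive $A$-group with maximal torus $T$ and the root datum of $(L,T_F)$. For each simple root $a$, choose parametrizations $y_{\pm a}$ of its root groups that satisfy $(**)$ with $c=1$.

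The isomorphism theorem for pinned groups gives an isomorphism $\varphi:H_F\to L$ that is the identity on $T_F$ and satisfies $\varphi y_a=x_a$ for simple $a$. Then $\varphi y_{-a}(v)=x_{-a}(v/c_a)$. By Step 2, this is defined over $A$.

Let $N\subset H(A)$ be generated by the elements $y_a(1)y_{-a}(-1)y_a(1)$ for simple $a$. Then $\varphi(N)\subset G(A)$, and $N$ surjects onto the Weyl group. Every root group of $H$ is $N$-conjugate to a simple one. So $\varphi$ extends over $A$ on every root group, and hence on the big cell $\Omega$.

It therefore extends on the translates $n\Omega$ for $n\in N$, and these cover $H$. The generic fibre is schematically dense, so the extensions glue to a homomorphism $\varphi:H\to G$.

**Step 4: $\varphi$ is finite.**

Let $K$ be the function field of $H$, and let $h\in H(K)$ be the generic point. Let $V$ be a valuation ring of $K$ containing $\varphi^*\mathcal O(G)$, so that $\varphi(h)\in G(V)$.

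By Corollary 2.2, $h=h_1th_2$ with $h_i\in H(V)$ and $t\in T(K)$. Applying $\varphi$ gives $t\in G(V)\cap T(K)=T(V)$. Hence $h\in H(V)$, that is, $\mathcal O(H)\subset V$.

This holds for every such $V$, so $\mathcal O(H)$ is integral over $\varphi^*\mathcal O(G)$. Being of finite type, $\varphi$ is finite. ∎

## 5. Reductive covers and uniform Cartan decompositions

**Theorem 5.1.** *Let $G\to S$ be as in Theorem A, with $S$ integral, and assume (6). Then there are $S'$ and $\varphi:H\to G_{S'}$ as in (5), with $S'$ integral, such that:*

- *(i) $\varphi$ is a closed immersion on the generic fibre;*
- *(ii) Zariski locally on $S'$, the group $H$ is a finite union of translates of $H^0$ by sections, and $H^0$ is split, with a split maximal torus on which $\varphi$ is a closed immersion.*

*Proof.* Let $F$ be an algebraic closure of the function field of $S$, and let $S^+$ be the normalization of $S$ in $F$. Section 4 applies to every local ring $(A,\mathfrak m,k)$ of $S^+$.

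*Claim: every connected component $C$ of $G_F$ contains a point of $G(A)$.*

Let $Z$ be the reduced closure of $C$ in $G_A$. We have $\dim Z_k\le\dim G_k=\dim C$. By Lemma 4.1, it suffices to show that $Z_k\neq\emptyset$.

If $Z_k$ is empty, some function $1-\sum m_if_i$, with $m_i\in\mathfrak m$ and $f_i\in\mathcal O(G_A)$, vanishes on $C$. Choose a noetherian local subring $B\subset A$ over $S$, dominated by $A$, over which all $m_i$ and $f_i$ are defined. Some $m_i$ is nonzero, so $B$ is not a field.

Choose a DVR $R$ dominating $B$ with the same fraction field $K$. Our function vanishes on the component of $G_K$ below $C$, and it equals $1$ on the special fibre of $G_R$. That component is therefore lost, contradicting Lemma 3.1. This proves the claim.

Now let $H$ be the normalization of $G_{S^+}$ in $(G_F)_{\rm red}$. It is affine over $S^+$. Fix $x\in S^+$ with local ring $A$. Take $\varphi_0:H_0\to G_A$ from Proposition 4.3, and take $g_1=1,g_2,\dots,g_m\in G(A)$ representing the components of $G_F$. The morphism
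$$\coprod_i g_i\varphi_0:\ \coprod_i H_0\longrightarrow G_A$$
is finite, and it identifies the generic fibre of its source with $(G_F)_{\rm red}$.

These data spread out, with the same properties, to an affine open neighbourhood $W$ of $x$. The source is smooth over the normal scheme $W$, so its coordinate ring is integrally closed in that of its generic fibre. Hence the source is $H_W$.

Thus $H$ is smooth over $S^+$ and finite over $G_{S^+}$. The image of $H\to G_{S^+}$ is closed and contains the generic fibre, which is dense by flatness. So this morphism is surjective.

The group law of $(G_F)_{\rm red}$ extends to $H$. Indeed, under multiplication, a function on $H$ pulls back to a function on $(H\times H)_F$ that is integral over $\mathcal O_{H\times H}$. It is regular because $H\times H$ is normal. The identity and the inverse extend in the same way.

The local description now shows that $H^0$ is reductive, that $H/H^0$ is the constant group $\pi_0(G_F)$, and that (i) and (ii) hold over $S^+$.

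Finally, finitely many of the opens $W$ cover $S^+$, and $S^+$ is a filtered limit of integral finite $S$-schemes. All our data are of finite presentation. So they descend, with the stated properties, to one of these schemes [EGA, §8 and 17.7.8]. ∎

### Proof of (6)⇒(5)

Apply Theorem 5.1 to the reduced irreducible components of $S$, and take the disjoint union. ∎

### Proof of (6)⇒(4)

For each integral closed subscheme $Y\subset S$, Theorem 5.1 gives a finite surjection $Y'\to Y$ and a homomorphism $H\to G_{Y'}$. By (i), this homomorphism is a closed immersion over the preimage of a dense open $Y^\circ\subset Y$. By noetherian induction, finitely many such sets $Y_1^\circ,\dots,Y_n^\circ$ cover $S$.

On each member of a finite affine cover of $S$, choose finitely many algebra generators of each $\mathcal O_{Y_i'}$, and a monic equation for each generator. Choose a finite surjection $S'\to S$ over which all these polynomials split. This is possible because they split over the absolute integral closure of each reduced component of $S$. For every field $K$ over $S'$, all points of $Y_i'\times_S\operatorname{Spec}K$ are then $K$-rational.

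Let $V$ be a valuation ring over $S'$ with fraction field $K$. The map $\operatorname{Spec}K\to S$ lands in some $Y_i^\circ$, so it lifts to $Y_i'$. By properness, the lift extends to an $S$-morphism $\operatorname{Spec}V\to Y_i'$.

We obtain $H_V\to G_V$, which is a surjective closed immersion on the generic fibre. In particular $H(K)=G(K)$. By (ii) and Corollary 2.2,
$$G(K)=H(V)H^0(K)=H(V)T(K)H(V)\subset G(V)T(K)G(V),$$
where $T$ is a split subtorus of $G_V$. ∎

### Proof of (4)⇒(3)

After a finite extension $R\subset R'$ of complete DVRs, the map $\operatorname{Spec}R\to S$ lifts to $S'$. For a split torus $T$, every element of $T(\operatorname{Frac}R')$ has the form $t_0\lambda(\pi')$ with $t_0\in T(R')$. ∎

## 6. Descent of geometric reductivity

### Proof of (5)⇒(1)

We may assume that $S=\operatorname{Spec}B$ and $S'=\operatorname{Spec}B'$. For a $G$-algebra $D$, write $\sigma:D\to D\otimes\mathcal O(G)$ for the coaction, and identify $d$ with $d\otimes1$.

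**Step 1: characteristic zero.** By flatness and Cartier's theorem, $G_{\mathbb Q}$ is smooth over $B\otimes\mathbb Q$. The identity components of its geometric fibres are quotients of reductive groups, hence reductive.

By [Con, Proposition 3.1.3], $G^0_{\mathbb Q}$ is then reductive, and $G_{\mathbb Q}/G_{\mathbb Q}^0$ is separated, étale and of finite type. This quotient receives a surjection from the finite scheme $(H/H^0)_{\mathbb Q}$, so it is finite. By (F2), taking $G_{\mathbb Q}$-invariants is exact.

Also, $H_{\mathbb Q}\to G_{B'\otimes\mathbb Q}$ is faithfully flat, by the fibrewise flatness criterion.

**Step 2: $G_{B'}$ is geometrically reductive.** The group $H$ is geometrically reductive by (F2). So it suffices to show that, for a $G_{B'}$-algebra $D$, every $d\in D^H$ has a $G$-invariant power.

The element $\nu=\sigma(d)-d$ lies in the kernel of $D\otimes\mathcal O(G_{B'})\to D\otimes\mathcal O(H)$. Since $H\to G_{B'}$ is surjective, $\nu^r=0$ for some $r$. By Step 1, $e\nu=0$ for some integer $e>0$.

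Put $m=e\cdot r!$. Then $e$ divides $\binom mi$ for $0<i<r$, so $\sigma(d^m)=(d+\nu)^m=d^m$.

**Step 3: if $J$ is a nilpotent $G$-stable ideal of a $G$-algebra $D$, then every $f\in(D/J)^G$ has a power that lifts to $D^G$.** By induction we may assume that $J^2=0$. Lift $f$ to $d\in D$.

By Step 1, $f$ has an invariant lift in $D\otimes\mathbb Q$. Clearing denominators and torsion, we find an integer $m>0$ and an element $j\in J$ such that $md-j\in D^G$. Since $\sigma(d)-d\in J\otimes\mathcal O(G)$,
$$\sigma(d^m)-d^m=md^{m-1}(\sigma(d)-d)=d^{m-1}(\sigma(j)-j)=\sigma(d^{m-1}j)-d^{m-1}j.$$
Thus $d^m-d^{m-1}j$ is an invariant lift of $f^m$.

**Step 4: descent from $B'$ to $B$.** Choose generators $b_1,\dots,b_l$ of the algebra $B'$, and a monic equation for each. By (F1), we may make a finite free extension of $B$ and assume that these equations split over $B$.

For each choice of roots $r_1,\dots,r_l\in B$, the ring $B'/(b_1-r_1,\dots,b_l-r_l)$ has the form $B/I$. It is a $B'$-algebra, so $G_{B/I}$ is geometrically reductive by Step 2.

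The spectra of these rings cover $\operatorname{Spec}B'$, and hence cover $\operatorname{Spec}B$. Since $B$ is noetherian, there is a list $I_1,\dots,I_n$ of such ideals, with repetitions allowed, whose product is zero.

Let $D\to D/J$ be any surjection of $G$-algebras, and let $f\in(D/J)^G$. A power of the image of $f$ in $D/(J+I_1D)$ lifts to an invariant of $D/I_1D$. Since
$$D/(J\cap I_1D)=D/J\times_{D/(J+I_1D)}D/I_1D,$$
the same power of $f$ lifts to an invariant of $D/(J\cap I_1D)$.

Repeating this, we lift a power of $f$ to an invariant modulo $J\cap I_1D\cap\dots\cap I_nD$. The $n$-th power of this ideal is zero, so Step 3 finishes the proof. ∎

### Proof of (1)⇒(2)

This is the argument of [AHH1]. Every morphism $\overline{\mathrm{ST}}_R\to S$ factors through $\operatorname{Spec}R$, so we may take $S=\operatorname{Spec}R$. A flat affine group of finite type over a DVR is a closed subgroup of some $\mathrm{GL}_n$ [BT, 1.4.5]. By (F3), $\mathbf BG\to\mathbf B\mathrm{GL}_n$ is affine, and (F4) applies. ∎

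This completes the proof of Theorem A.

## 7. The base change is necessary

Let $k$ be algebraically closed of characteristic $p>0$, and put $R=k[[\pi]]$ and $K=k(\!(\pi)\!)$. Consider the column $v=(1,\pi,0)^{\mathsf T}$ and the row $w=(1,0,\pi)$. Since $wv=1$, their common stabilizer in $\mathrm{GL}_{3,R}$ is isomorphic to $\mathrm{GL}_{2,R}$.

Let $G$ be the preimage of this stabilizer under the finite flat homomorphism $(g_{ij})\mapsto(g_{ij}^p)$. Then $G$ is flat and affine, with equations
$$g_{i1}^p+\pi g_{i2}^p=v_i,\qquad g_{1j}^p+\pi g_{3j}^p=w_j\qquad(1\le i,j\le3).$$

Over $R[\pi^{1/p}]$, these are the $p$-th powers of the equations for the common stabilizer of $(1,\pi^{1/p},0)^{\mathsf T}$ and $(1,0,\pi^{1/p})$. That stabilizer is again $\mathrm{GL}_2$. So $G$ satisfies (5), and hence all the conditions of Theorem A.

On the other hand, $1$ and $\pi$ are linearly independent over $K^p$. The equations therefore give
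$$G(K)=\{1+xE_{23}:x\in K\}.$$
For any cocharacter $\lambda$ of $G$, the matrix $\lambda(\pi)$ is thus both unipotent and diagonalizable, so it equals $1$. Hence $1+\pi^{-1}E_{23}$ has no Cartan decomposition over $R$.

The same argument works over every finite separable extension of $K$. So the cover in (4) cannot in general be taken generically étale.
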